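\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Exact Results on the Attractors and the Aging Dynamics\\ of an Immune Network Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of a three-state cellular automaton for the B-cell repertoire have revealed long transients, a family of long-period attractors and glass-like aging. We prove quantitative forms of these properties for the three-dimensional rule and the activation window used in the simulations. On a cubic shape space with $N=L^3$ clones there are at least $e^{cN}$ attractors of period at least $e^{cN}$, which is optimal up to the constant $c$. Transients reach $e^{cL^2}$, and predicting the activation of a clone is PSPACE-complete. For random initial conditions of any concentration on a shape space of fixed thickness, the period is typically at least a stretched exponential of $L$, and the distance to the attractor decays no faster than a power of the waiting time. On rods, and on dilute films, its mean is also bounded above by a power law. The lower bounds extend to the cube at low concentration, up to sizes doubly exponential in the inverse concentration.
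\end{abstract}

\section{Introduction}

The humoral immune response is carried out by B cells, which are grouped in clones according to the receptor they bear. In Jerne's network theory~\cite{jerne}, receptors recognize one another as well as foreign antigens. Clones of complementary shapes then stimulate or suppress each other, and the past of the organism is recorded in the pattern of active clones. How long such a network keeps reorganizing is therefore a question about both memory and aging.

Stauffer and Weisbuch~\cite{sw}, following de Boer, Segel and Perelson~\cite{bsp}, turned this picture into a cellular automaton in shape space. Zorzenon dos Santos and Bernardes modified the rule~\cite{zsb95} and used it to reproduce immunization experiments with mice~\cite{zsb98}. They described a stable regime, with fixed points or short cycles, separated from a chaotic one by a transition region.

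Copelli, Zorzenon dos Santos and Stariolo~\cite{czs} examined that region with the two-time autocorrelations used for glasses. In simulations with $L=50$ and $100$ they found transients of order $10^4$ steps, a family of long-period attractors, a dependence of the correlations on the waiting time, and evidence of non-ergodicity. They left the distribution of periods and transients open. Later studies treated the interplay of perturbations~\cite{zc} and the topology of the active network~\cite{ssz}. All this work is numerical, and we know of no earlier proof of long periods or of aging in the model.

The question we address is how large these time scales can be, and how large they are for random initial conditions. We show that static arrangements of clones can guide pulses, and that the pulses can run any two-dimensional automaton with constant overhead. A counter of length $n$ then measures a time $2^n$. It appears in a random configuration, protected from its surroundings, with probability at least $e^{-\gamma n}$. The competition of these two exponentials gives a power law.

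Several ingredients are borrowed. Logic based on diodes and coincidence detectors is familiar in excitable media~\cite{my}, and planar wire crossings are classical~\cite{mccoll}. That universality yields exponential periods and transients is shown for general automata networks in~\cite{rt}. The idea that a large random configuration contains working machines goes back to the Game of Life~\cite{bcg}, and our walls are a version of blocking words~\cite{kurka}. Power laws from rare regions are the Griffiths mechanism, applied to automata with quenched disorder in~\cite{noest}. Our estimate for the dilute cube adapts the methods of~\cite{al,cc} for bootstrap percolation. The new ingredients are the construction of circuits within the fixed, homogeneous immune rule, and the proof that they survive in a random environment.

Section~\ref{sec:model} defines the model and the observables. Section~\ref{sec:results} states and proves the results, and section~\ref{sec:remarks} discusses their scope.

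\section{The Model}
\label{sec:model}

The clones are the $N$ sites of a periodic lattice. We consider the \emph{cube} $\Z_L^3$, the \emph{film} $\Z_L^2\times\Z_W$ and the \emph{rod} $\Z_L\times\Z_W^2$. Clone $r$ has concentration $B(r,t)\in\{0,1,2\}$ and is called \emph{empty} in state $0$. Its field $h(r,t)$ is the sum of $B$ over the mirror site $-r$ and the six nearest neighbors of $-r$. The thresholds of~\cite{czs} are $14/3$ and $28/3$, so the rule is
\begin{equation}
B(r,t+1)=
\begin{cases}
\min\{B(r,t)+1,\,2\} & \text{if } 5\le h(r,t)\le 9,\\
\max\{B(r,t)-1,\,0\} & \text{otherwise.}
\end{cases}
\label{eq:rule}
\end{equation}
In a random initial condition the sites are independent, with states $0,1,2$ of probabilities $1-x$, $x/2$, $x/2$. No perturbations are applied.

We write $\tau$ for the transient time and $T$ for the period. As in~\cite{czs}, $C_{tot}(t,t_w)$ is the fraction of sites having the same state at times $t_w$ and $t$. Likewise $C_{22}(t,t_w)$ is the fraction of the sites in state $2$ at time $t_w$ that are in state $2$ at time $t$. The return maps of~\cite{czs} record maxima of the correlations, which suggests the quantities
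\begin{equation}
\Delta_{tot}(t_w)=1-\limsup_{t\to\infty}C_{tot}(t,t_w),\qquad
\Delta_{22}(t_w)=1-\limsup_{t\to\infty}C_{22}(t,t_w).
\end{equation}
The first is the normalized Hamming distance between the configuration of age $t_w$ and its attractor. Both would be independent of $t_w$ if the correlations depended only on $t-t_w$. To measure plasticity we use the fraction $\Phi(t_w)$ of clones that leave state $0$ for the first time during $(t_w,\lambda t_w]$. Here $\lambda$ is an absolute constant fixed in section~\ref{sec:long}.

Three elementary properties of the rule will be used throughout.

\paragraph{Walls}
A \emph{wall} is an initially empty set $Z=-Z$ in which every site has at most two nearest neighbors outside $Z$. While $Z$ is empty its fields are at most $4$, so it stays empty forever. If $\mathcal C$ is a connected component of the complement of $Z$, then $\mathcal C\cup-\mathcal C$ evolves as if the rest of the lattice were empty.

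\paragraph{Unfolding}
Let $K$ be a box far from $-K$, with integer coordinates $r=(r_1,r_2,r_3)$. For $r\in K$ and $s\in\{0,1\}$, let $(r,s)$ denote the clone $(-1)^{r_1+r_2+r_3+s}\,r$. Its field is the sum over the six sites $(r\pm e_i,s)$ and its \emph{twin} $(r,1-s)$. We may therefore design patterns on the graph $\Z^3\times\{0,1\}$, in which every site has these seven neighbors, and place them in $K\cup-K$. Neighbors have opposite \emph{parity} $r_1+r_2+r_3+s \bmod 2$. We write sites as $(u,z,s)$, with $u\in\Z^2$ and height $z$.

\paragraph{Excitations}
A \emph{skeleton} is a finite set $S$ in the unfolded lattice such that each site of $S$ has three or four neighbors in $S$, and each other site has at most two. Its \emph{rest state}, equal to $2$ on $S$ and $0$ elsewhere, is a fixed point. A site in state $1$ is \emph{excited}.

Suppose that all sites are at rest except for some excited sites of one parity. Sites of that parity see only resting neighbors, so they are all at rest one step later. A site of the other parity either stays at rest or becomes excited. It becomes excited if it lies outside $S$ and has $5\le h\le9$, or if it lies in $S$ and has $h\notin[5,9]$. The situation thus repeats with the parity reversed.

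\section{Results}
\label{sec:results}

The letters $c,C$ denote positive constants that may change from line to line. They are absolute for the cube, and may depend on $x$ and $W$ for films and rods.

\begin{theorem}
\label{th:extremal}
For all large $L$, the automaton on the cube has at least $e^{cN}$ attractors, each having period at least $e^{cN}$ and each reached from some initial configuration after a transient of at least $e^{cL^2}$ steps. Deciding from the initial configuration whether a given clone ever leaves state $0$ is PSPACE-complete.
\end{theorem}

Since there are only $3^N$ configurations, the bounds on the number of attractors and on the period are optimal up to the value of $c$.

For random initial conditions we shall establish three properties, which involve an exponent $\alpha>0$:
\begin{itemize}
\item[(A)] \emph{Long time scales:} $\tau\ge L^{1/\alpha}$ and $T\ge\exp(L^{1/\alpha})$.
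\item[(B)] \emph{Aging:} for every $t_w$ with $2\le t_w\le L^{1/\alpha}$, each of $\Delta_{tot}(t_w)$, $\Delta_{22}(t_w)$ and $\Phi(t_w)$ is at least $t_w^{-\alpha}$.
\item[(C)] \emph{Non-ergodicity:} for a second, independent sample, every configuration of the first orbit differs from every configuration of the second in at least $2^{-\alpha}N$ sites.
\end{itemize}

\begin{theorem}
\label{th:film}
Fix any $x\in(0,1)$. Consider films of fixed thickness $W\ge12$, or rods of fixed width $W\ge W_0$, where $W_0$ is an absolute constant. There is $\alpha=\alpha(x,W)$ such that (A), (B) and (C) hold with probability tending to $1$ as $L\to\infty$.

For rods with any $x$, and for films with $x\le c_0/W$, where $c_0>0$ is absolute, there is also $\beta>0$ such that
\[
\E\,\Delta_{tot}(t_w)\le Ct_w^{-\beta},\qquad \E\,\Phi(t_w)\le Ct_w^{-\beta}\qquad(t_w\ge1),
\]
and $\tau\le L^C$ with probability tending to $1$.
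\end{theorem}

\begin{theorem}
\label{th:cube}
There are absolute constants $x_0,c_1,C_1,C_2>0$ such that the following holds on the cube whenever
\[
0<x\le x_0,\qquad x^{-C_2}\le L\le \exp\bigl(e^{c_1/x}\bigr).
\]
With probability at least $1-L^{-1/5}$, properties (A), (B) and (C) hold with $\alpha=C_1\log(1/x)$, and $\tau\le\exp(C\log^3L)$. Moreover, $\E\,\Delta_{tot}(t_w)$ and $\E\,\Phi(t_w)$ are at most $C\exp[-c(\log t_w)^{1/3}]+L^{-10}$.
\end{theorem}

\subsection{Pulses on a static network}
\label{sec:pulses}

A \emph{track} is a finite set $\Gamma\subset\Z^2$ such that each site of $\Gamma$ has two or three neighbors in $\Gamma$, and each other site has at most two. The sites of $\Gamma$ with three neighbors are \emph{junctions}, and each is declared to be a \emph{fork} or a \emph{gate}. We require that, within sup-distance $10$ of a junction, $\Gamma$ consist only of three straight arms.

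Let $\Lambda$ be a rectangle containing $\Gamma$ with a margin of $10$ sites. At a junction we use local coordinates in which it is the origin and its arms point along $e_1$, $-e_1$ and $-e_2$. At a corner of $\Lambda$ we use local coordinates in which the corner is the origin and $\Lambda$ lies in the negative quadrant. Table~\ref{tab} defines a set $S$ and a set of \emph{pacemakers}, which will be excited whenever their parity allows.

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\hline
 & name & $u$ & $z$ & $s$ & placed at\\
\hline
$S$ & floor & $\Lambda$ & $0$ & $0$ & \\
 & rails & $\Gamma$ & $\pm2$ & $0,1$ & \\
 & block I & $\{0,1\}\times\{0\}$ & $\pm4,\pm5$ & $0,1$ & each junction\\
 & block II & $\{0,1\}\times\{2,3\}$ & $\pm2$ & $0,1$ & each gate\\
 & block III & $\{1,2\}\times\{0,1\}$ & $0$ & $0,1$ & each corner of $\Lambda$\\
\hline
pacemakers & sheet & $\Lambda$ & $0$ & $1$ & \\
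 & square I & $\{0,1\}\times\{0\}$ & $\pm3$ & $0,1$ & each junction\\
 & square II & $\{0,1\}\times\{1\}$ & $\pm2$ & $0,1$ & each gate\\
\hline
\end{tabular}
\caption{The network built on a track. It is symmetric under $z\to-z$.}
\label{tab}
\end{table}

The set $S$ is a skeleton. A floor site has three or four neighbors in $S$, the third neighbor of a corner being supplied by block III. A rail site has three, or four at a junction. A block site has three, except for the site of block III that touches the floor, which has four.

Outside $S$, a site at height $0$ touches at most one floor site and one site of a block III. At heights $\pm1$ and $\pm3$ it has only vertical neighbors in $S$. At height $\pm2$ it has only horizontal ones, at most two by the definition of a track and the position of block II. At greater heights it has at most one.

For $u\in\Gamma$ we introduce three indicators of excitation:
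\begin{itemize}
\item $w_u$, for the pair of \emph{wire} sites $(u,\pm1,0)$;
\item $f_u$, for the floor site $(u,0,0)$;
\item $q_u$, for the pair of rail sites $(u,\pm2,0)$ when $u$ is a junction, with $q_u=0$ otherwise.
\end{itemize}
At a gate, the sites described by $q_u$ count as additional pacemakers. Call a configuration \emph{regular} if it is symmetric in $z$ and differs from the rest state only by excited sites of one parity, namely all pacemakers of that parity and some of the sites just listed.

\begin{lemma}
\label{lem:reduce}
A regular configuration stays regular. For the sites whose parity allows them to be excited at the next step,
\begin{align}
w_u'=1&\iff \textstyle\sum_v w_v\ge 1+f_u+q_u,\label{eq:w}\\
f_u'=1&\iff w_u=1\ \text{ and }\ \textstyle\sum_v f_v\le1,\label{eq:f}\\
q_u'&=w_u\ \text{ at a fork},\qquad q_u'=1\ \text{ at a gate}.\label{eq:q}
\end{align}
Primes denote the next step, and the sums run over the neighbors $v$ of $u$ in $\Gamma$.
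\end{lemma}

\begin{proof}
We list the fields of all sites of the relevant parity with $z\ge0$. Every pacemaker adjacent to such a site is excited.

\emph{Height $0$.}
\begin{itemize}
\item A floor site with $u\in\Gamma$ has $h=8-\sum_vf_v+2w_u+1$, the last term coming from the sheet. This is at least $6$, and it exceeds $9$ exactly as stated in~\eqref{eq:f}.
\item The other floor sites have $7\le h\le9$, and block III has $6\le h\le 8$. They stay at rest.
\item A sheet site has $h=5$ or $6$ in the interior of $\Lambda$, $h=3+2$ on a side, and $h=2+2+2$ at a corner. It becomes excited.
\item Any other site has either at most two neighbors in $S$ and none in the sheet, or at most one of each. Hence $h\le4$.
\end{itemize}

\emph{Height $1$.}
\begin{itemize}
\item A wire site has $h=(2-f_u)+(2-q_u)+\sum_vw_v\le7$, which gives~\eqref{eq:w}.
\item A site $(u,1,0)$ with $u\notin\Gamma$ receives at most $2$ from below. The remainder comes from at most two wire sites, or from one wire site and square II, or from block II alone. Hence $h\le4$.
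\item A site $(u,1,1)$ receives at most $2$ from its twin and the site below together, and at most $2$ from above. Hence $h\le4$.
\end{itemize}

\emph{Height $2$.}
\begin{itemize}
\item A rail site that is not at a junction has rest field $6$. It loses at most $1$ to an adjacent junction and gains at most $3$ from the wire and the two squares. It stays at rest.
\item The site $(u,2,0)$ has $h=8+1+w_u$ at a fork and $h=8+2+w_u$ at a gate. This gives~\eqref{eq:q}.
\item Its twin has $h=8+1-q_u$ at a fork and $h=8+2-1$ at a gate. It stays at rest.
\item A site of square II receives $1$ or $2$ from the rail, $2$ from block II and $2$ from the square. It becomes excited. Block II has $h=6$ or $7$.
\item Any other site has either at most two neighbors in $S$ and no excited neighbor outside $S$, or one of each. Hence $h\le4$.
\end{itemize}

\emph{Heights $3$ and above.} As for square II, square I has $h=5$ or $6$, and block I has $h=6$ or $7$. Any other site has at most one neighbor in $S$ and at most two excited neighbors outside $S$, so $h\le4$.
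\end{proof}

A \emph{pulse} is a pair $w_u=f_v=1$ at adjacent sites of the track, with head $u$ and tail $v$. Away from junctions it advances by one site per step. Indeed, by~\eqref{eq:w} the site ahead is excited, while the tail site receives $1$ and would need $2$. By~\eqref{eq:f} the old head becomes the new tail.

\begin{lemma}
\label{lem:pulse}
Suppose that $j\ge1$ pulses reach a junction $m$ simultaneously, or that $j=2$ pulses meet at a site $m$ far from any junction, with no other pulse nearby. A single pulse reaching a gate is absorbed. In every other case the incoming pulses disappear and one pulse leaves along each remaining arm, without delay.
\end{lemma}

\begin{proof}
Let the heads be adjacent to $m$ at time $-1$. At time $0$ we have $f=1$ on the first site of each incoming arm. Also $w_m=1$, unless $m$ is a gate and $j=1$; in that case nothing remains of the pulse at time $1$.

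Otherwise, at time $1$ we have $w=1$ on the first site of each remaining arm, while the incoming arms are blocked by their $f$. Moreover $q_m=1$ if $m$ is a junction, and $f_m=1$ exactly when $j=1$.

At time $2$ the site $m$ is not excited again. In~\eqref{eq:w} it receives $2$ against a requirement of $3$ for a fork with $j=1$, it receives $1$ against $2$ for a junction with $j=2$, and it receives nothing in the other cases. Each remaining arm now carries a pulse with its head on the second site.
\end{proof}

We can now forget the lattice. A \emph{pulse network} is a plane graph whose vertices are forks and gates of degree three and whose edges have positive integer lengths. Pulses start at distinct integer points inside the edges, move at unit speed and follow Lemma~\ref{lem:pulse}.

Every pulse network is realized by a track, up to a change of scale. Draw it along a square grid and magnify the drawing by a large even factor $M$. Each edge then has even length $O(M)$. Beside the middle of one of its segments, reserve a square of side $M/4$. There, rectangular detours of width $4$, placed $4$ apart, can add any even number up to $cM^2$ to the length, while the conditions on a track are preserved. For an even $\kappa$ of order $M^{3/2}$, we can therefore give each edge exactly $\kappa$ times its prescribed length.

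All initial pulses then have the same parity, so they define a regular configuration. At times divisible by $\kappa$ the pulses occupy points corresponding to integer points of the network. Two of them come close only when they are about to meet or have just left the same junction, so Lemma~\ref{lem:pulse} always applies. For a network assembled from finitely many kinds of square tiles, the same $M$ and $\kappa$ serve for any number of tiles.

\subsection{Long periods and long transients}
\label{sec:long}

What can such networks compute? Let a pulse represent the bit $1$ and its absence the bit $0$. A \emph{module} receives its inputs simultaneously and delivers its outputs after a fixed delay. It sends nothing back through its inputs, and it is free of pulses after a bounded time. Signals inside a module are synchronized by lengthening edges.
\begin{itemize}
\item \emph{Split} is a fork, and \emph{AND} is a gate.
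\item A \emph{sink} is a gate with two of its arms joined in a loop. It absorbs pulses.
\item A \emph{diode} is a fork joined to a gate by two edges of equal length. It transmits a pulse entering at the fork and absorbs a pulse entering at the gate.
\item \emph{OR} is a fork whose two inputs arrive through diodes.
\item \emph{AND-NOT}, $a\wedge\neg b$. The signal $a$ splits into two branches of equal travel time that end at a gate $H$. The second branch passes through a diode and then, $4$ units later, through a fork $J$. The signal $b$ passes through its own diode and enters $J$ by the third arm, from outside the loop, $2$ units before $a$ would.

If only $a$ is present, $H$ fires, and the copy that $J$ sends toward $b$ is absorbed by the diode. If $b$ is present, one copy reaches $H$ alone and is absorbed. The other travels backward and either annihilates the second branch of $a$ or is absorbed by the diode. In both cases $H$ does not fire.
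\item \emph{XOR}. Compute $d=a\wedge b$ between the two inputs. Then compute $a\wedge\neg d$ on the left and $b\wedge\neg d$ on the right, and take their OR.
\item \emph{Crossing}~\cite{mccoll}. Compute $d=a\oplus b$ between the two inputs. Then compute $a\oplus d=b$ on the left and $d\oplus b=a$ on the right.
\end{itemize}
All these layouts are planar.

\begin{lemma}
\label{lem:sim}
Let $\mathcal M$ be a two-dimensional nearest-neighbor cellular automaton with a quiescent state. Run it on an $n_1\times n_2$ rectangle, with the exterior held quiescent. There are constants $\ell_0,\Theta$, depending only on $\mathcal M$, such that rule~\eqref{eq:rule} simulates this evolution inside a box of size $\ell_0n_1\times\ell_0n_2\times11$ and its mirror image. Step $i$ of $\mathcal M$ is read from fixed sites at time $i\Theta$.
\end{lemma}

\begin{proof}
Encode cell states by $k$ bits, with the quiescent state encoded by zeros. Each new bit is a polynomial modulo $2$, without constant term, in the old bits of the cell and its four neighbors. It can therefore be computed by splits, ANDs and XORs.

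In a square tile, draw $k$ marked points, the registers, together with wires copying their bits to the four sides. Add the circuit that computes the new bits and returns them to the registers. Wires may cross, and unused wires end in sinks. Cut at the registers, the tiled circuit is acyclic and has bounded depth. We may thus choose wire lengths, the same in every tile, so that all paths from one register to the next have equal length, and all operations and crossings lie at distinct integer positions along the wires.

Multiply these lengths by an integer larger than the time any module needs to answer and clear itself. Replace each operation and crossing by its module, shortening the outgoing wires by the module's delay. Pulses now reach a module either simultaneously or after it has cleared, so the network computes correctly. Close the wires at the border of the array with sinks, place the initial pulses at the registers, and apply section~\ref{sec:pulses}.
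\end{proof}

A Turing machine with a tape of $n$ cells is such an automaton. The tape may be straight, or folded back and forth to fill a square. We fix one $\mathcal M$ that runs the following two programs.

\paragraph{Clocks}
The tape stores $n$-bit numbers $m\ge2$ and $j<m$ on parallel rows. In each round, made of a fixed number of full sweeps, the machine replaces $j$ by $j+1 \bmod m$. Its period is a multiple of $m$. If the immune automaton has period $T$, the states read at times $i\Theta$ also repeat after $T$ steps of $\mathcal M$. Hence \emph{$m$ divides $T$}.

\paragraph{Timers}
The machine counts in binary from $0$ until the tape overflows, returning to the lowest digit after each increment. This takes between $2^n$ and $C2^n$ steps. It then halts, leaving a flag bit equal to $1$ in its last cell, which lies on the border of the array.

We prolong an outgoing wire carrying this bit by more than $\Theta+10$ sites before its sink, and call the added piece the \emph{indicator}. For a suitable absolute constant $\lambda$, its first excitation occurs at a time $t_*$ with
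\begin{equation}
2^n<t_*\le\lambda\,2^{n-2}.
\label{eq:timer}
\end{equation}
Before $t_*$ its wire sites are always $0$ and its floor sites always $2$. At every sufficiently late time it contains a pulse, so \emph{one of its floor sites is in state $1$}. In particular $\tau\ge t_*$.

\begin{proof}[Proof of Theorem~\ref{th:extremal}]
In the region $L/8\le r_1\le3L/8$, stack $k\ge cL$ machines with folded tapes of $n\ge cL^2$ cells, at vertical spacing $12$. The complement of their boxes and of the mirror boxes is a wall, so they run independently.

Let one machine be a timer, and let the others be clocks with distinct prime values $m_1,\dots,m_{k-1}$ in $[2^{n-1},2^n)$. Then
\[
\tau\ge2^n\ge e^{cL^2},\qquad T\ge\prod_i m_i\ge2^{(n-1)(k-1)}\ge e^{cN}.
\]
By Chebyshev's estimate the interval contains at least $c2^n/n$ primes, so there are at least $e^{cN}$ choices of the list $(m_i)$. The list can be read from the attractor once the time modulo $\Theta$ is known. Each attractor therefore arises from at most $\Theta$ lists, and the count follows.

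The decision problem is in PSPACE, since it suffices to iterate the rule $3^N$ times. For hardness, take a linear-space Turing machine with a PSPACE-complete acceptance problem, and let it raise the flag when it accepts. Lemma~\ref{lem:sim} gives, in polynomial time, a configuration in which a wire site of the indicator leaves state $0$ exactly when the machine accepts.
\end{proof}

\subsection{Random initial conditions}
\label{sec:random}

Do these structures matter when nobody prepares them? A \emph{pattern of length $n$} will mean a clock or a timer with a straight tape of $n\ge2$ cells, or the empty pattern. It occupies a box $K$ of size $\ell_0n\times\ell_0\times11$ and the mirror box. We always place $K$ in the region $L/8\le r_1\le3L/8$.

\begin{lemma}
\label{lem:rare}
Let $\gamma\ge1$ and $n_*=\lfloor(\log L)/(4\gamma)\rfloor$, and let $\mathcal G$ be an event of probability at least $1-L^{-10}$. Suppose that for each $2\le n\le n_*$ there are at least $2Ne^{-\gamma n}$ disjoint boxes $K$ with the following property. For each pattern of length $n$ there are events $E_K$ such that:
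\begin{enumerate}
\item[(i)] $\Prob(E_K)\ge e^{-\gamma n}$;
\item[(ii)] each $E_K$ is independent of each of the others, with at most $\log^4L$ exceptions, which depend only on the boxes;
\item[(iii)] on $E_K\cap\mathcal G$, the pattern is present in $K\cup-K$ and evolves as in an otherwise empty lattice.
\end{enumerate}
If $L^{1/\gamma}$ exceeds an absolute constant, then (A), (B) and (C) hold with $\alpha=10\gamma$, on an event contained in $\mathcal G$ and of probability at least $1-L^{-1/5}$.
\end{lemma}

\begin{proof}
For a given pattern, let $Y$ count the events $E_K$ that occur. Then
\[
\E Y\ge2Ne^{-2\gamma n}\ge2L^{1/2},\qquad \operatorname{Var}Y\le(1+\log^4L)\,\E Y.
\]
By Chebyshev's inequality, $Y\ge Ne^{-2\gamma n}$ except with probability $CL^{-1/2}\log^4L$. Apply this to the timers of all lengths up to $n_*$, and to one clock of length $n_*$ for each prime $m<2^{n_*}$. These are at most $2L^{1/4}$ patterns.

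Apply the same argument to the boxes in which the first sample contains a timer of length $2$ and the second sample contains the empty pattern. This gives at least $Ne^{-6\gamma}$ such boxes. The total probability of failure, including that of $\mathcal G$ in either sample, is below $L^{-1/5}$.

Every prime below $2^{n_*}$ now divides $T$. Chebyshev's estimate for the product of primes gives $T\ge\exp(c2^{n_*})\ge\exp(L^{1/\alpha})$. The longest timer gives $\tau\ge2^{n_*}\ge L^{1/\alpha}$. This proves (A).

Given $2\le t_w\le L^{1/\alpha}$, take $n=\lceil\log_2t_w\rceil+1$. Then $n\le n_*$ and $n\le3\log_2t_w$, so there are at least $Ne^{-2\gamma n}\ge Nt_w^{-\alpha}$ timers of this length. By~\eqref{eq:timer}, each of them activates a clone for the first time during $(t_w,\lambda t_w]$. At every late time, each also has a site in state $1$ that was in state $2$ at time $t_w$. This proves (B).

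Finally, each box counted for the two samples contains a floor site that is always $2$ in the first and always $0$ in the second. Since $e^{-6\gamma}\ge2^{-\alpha}$, this proves (C).
\end{proof}

The upper bounds also come from walls. Given a wall, let $\mathcal C_r$ be the component of its complement containing $r$, taken to be the empty set if $r$ is in the wall. The subsystem $\mathcal C_r\cup-\mathcal C_r$ has at most $9^{|\mathcal C_r|}$ states. By that time it has reached its cycle and visited every state of its orbit. Comparing the times $t_w$ and $t_w+jT$ for large $j$, we obtain
\begin{equation}
\Delta_{tot}(t_w),\ \Phi(t_w)\ \le\ \frac1N\,\#\{r:\ 9^{|\mathcal C_r|}>t_w\},
\qquad \tau\le\max_r9^{|\mathcal C_r|}.
\label{eq:upper}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:film}]
Enlarge the horizontal projection of $K$ by one site on each side, and let $\widehat K$ be the product of this rectangle with $\Z_W$. For rods, $W_0$ is chosen so that it fits. Let $E_K$ be the event that the initial state on $\widehat K\cup-\widehat K$ is the pattern, surrounded by empty sites.

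Every site of $\widehat K\setminus K$ has at least four nearest neighbors in that set. On the lateral boundary, two of them lie along the boundary ring and two are vertical. In the planes not met by $K$, the other sites have four horizontal ones. Thus $\widehat K\setminus K$ and its mirror image form a wall around the pattern, whatever happens outside.

Choose the prisms $\widehat K$ disjoint. There is room for $cN/n$ of them, the events $E_K$ are independent, and $\Prob(E_K)\ge\min(x/2,1-x)^{CnW}$. Lemma~\ref{lem:rare} applies with a large $\gamma(x,W)$ and with $\mathcal G$ the sure event.

For the upper bounds it suffices, by~\eqref{eq:upper} and a union bound over $r$, to find a wall with
\begin{equation}
\Prob(|\mathcal C_r|\ge k)\le Ce^{-ck}.
\label{eq:tail}
\end{equation}
On a rod, take the union of the planes $r_1=j$ that are empty together with their mirror planes. These events are independent for $0\le j\le L/2$, and each has probability at least $(1-x)^{2W^2}$. A component of $k$ sites spans at least $k/W^2$ consecutive planes, which gives~\eqref{eq:tail}.

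On a film, take the union of the prisms of size $2\times2\times W$ that are empty together with their mirror images. A column outside this wall has a nonempty site in its $3\times3$ neighborhood or in the mirror image of that neighborhood. This event has probability at most $18Wx$, and among any $k$ columns one can select $k/50$ for which these events are independent. There are at most $(4e)^k$ connected sets of $k$ columns containing a given column. The probability that $\mathcal C_r$ has at least $k$ columns is therefore at most $[4e(18Wx)^{1/50}]^k$. This gives~\eqref{eq:tail} when $Wx$ is small.
\end{proof}

\subsection{The dilute cube}

On the cube, an empty prism that wraps around the lattice is too improbable to be useful. We use instead the fact that activating a clone requires three nonempty neighbors.

Let $A$ be the set of sites $r$ such that $r$ or $-r$ is initially nonempty. For any set $X$, let $[X]$ be its closure under repeatedly adding sites with at least three nearest neighbors already in the set. The complement of $[A]$ is a wall. Call a cubic box $U$ \emph{crossed} if $[A\cap U]$ contains a connected set touching two opposite faces of $U$. The \emph{extent} of a connected set is the longest side of its bounding box.

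We use an observation of Aizenman and Lebowitz~\cite{al}. Build $[A]$ one site at a time. At every stage, each component $X$ satisfies $X\subset[A\cap X]$. Adding one site raises the largest extent from $\ell$ to at most $2\ell+1$. Hence, if $[A]$ has a component of extent at least $D$, some box of side between $D$ and $2D$ is crossed.

The next lemma follows the slicing method of Cerf and Cirillo~\cite{cc}. We give the proof because the mirror symmetry makes the sites of $A$ dependent.

\begin{lemma}
\label{lem:cross}
There is $c_2>0$ such that, for small $x$ and $\ell\le\min(e^{c_2/x},L/4)$, a given cubic box of side $\ell$ is crossed with probability at most $Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Consider a crossing in direction $1$; the other directions are alike. At least $(\ell-1)/2$ consecutive planes of the box lie within $0<r_1<L/2$, or within the opposite half-space. There the sites belong to $A$ independently. Group these planes into at least $\lfloor(\ell-1)/4\rfloor$ slices of thickness two.

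Project $A$ in each slice onto a square. This gives independent random sets of density at most $\rho=4x$. Close each of them under the planar two-neighbor rule. The result contains the projection of the part of $[A\cap U]$ lying in that slice. Indeed, the first added site to project outside it would have at most one earlier neighbor in its plane, none in the other plane of the slice, and at most one outside the slice.

The components of a planar closure are rectangles, each \emph{internally spanned}, that is, generated by the initial sites it contains. An internally spanned rectangle has no empty end column and no two consecutive empty columns, and likewise for rows. If its long side is $b$, the probability of this is at most $(2\rho b)^{\lceil b/2\rceil}$. Put $a=\lfloor1/(20\rho)\rfloor$. Summing over rectangles $R$ that contain a given point and have long side at most $a$, we get
\[
\chi:=\sum_R|R|\,\Prob(R\text{ is internally spanned})
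\le\sum_{b\le a}2b^5(2\rho b)^{\lceil b/2\rceil}\le C\rho .
\]
We take $x$ so small that $2\chi\le1/e$.

If a slice has a rectangle of long side greater than $a$, the planar version of the observation above gives an internally spanned rectangle of long side in $[a/3,a]$. This has probability at most $\ell^2a^210^{-a/6}$.

A path traversing $k$ consecutive slices yields, after loops are erased, a chain of $k$ distinct rectangles within those slices. The chain starts in the first slice, and consecutive rectangles lie in adjacent slices and overlap. Distinct rectangles in one slice are disjoint, so the events that they are internally spanned are independent. Summing over chains, the probability of traversing the $k$ slices is at most
\begin{equation}
\ell^2(2\chi)^k+k\ell^2a^210^{-a/6}.
\label{eq:slices}
\end{equation}
The second term is absent if $\ell\le a$, and in that case we take $k=\lfloor(\ell-1)/4\rfloor$.

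If $a<\ell\le e^{c_2/x}$, take $k=\lfloor a/4\rfloor$. For small $c_2$ and $x$, expression~\eqref{eq:slices} is at most $e^{-k/2}$. The bounding events for disjoint groups of $k$ slices are independent, and there are at least $c\ell/k$ groups. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cube}]
Let $D=\lceil C\log L\rceil$, and let $\mathcal G$ be the event that no cubic box of side between $D$ and $2D$ is crossed. For $c_1<c_2$ and small $x_0$, Lemma~\ref{lem:cross} applies to these boxes. It gives $\Prob(\mathcal G)\ge1-L^{-10}$ if the constant in $D$ is large. On $\mathcal G$, all components of $[A]$ have extent less than $D$.

A component of extent $\ell$ crosses a cubic box of side $\ell$ containing it. Summing Lemma~\ref{lem:cross} over such boxes gives
\begin{equation}
\Prob(\mathcal C_r\text{ has extent at least }\ell)\le Ce^{-c\ell}+L^{-10}.
\label{eq:extent}
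\end{equation}
A component of extent $\ell$ has at most $\ell^3$ sites, so~\eqref{eq:upper} yields the upper bounds of the theorem.

A component of extent less than $\ell$ that contains $r$ also contains a site of $A$ within sup-distance $\ell$ of $r$. This has probability at most $2x(2\ell+1)^3$. Taking $\ell$ a large constant in~\eqref{eq:extent}, and then $x_0$ small, we get $\Prob(r\in[A])\le1/2$.

Write $K^{+j}$ for the box $K$ enlarged by $j$ sites in every direction. Let $E_K$ be the event that the initial state on $K\cup-K$ is the given pattern and that
\begin{equation}
\bigl[\,A\cap(K^{+(D+2)}\setminus K)\,\bigr]\cap K^{+2}=\emptyset .
\label{eq:shield}
\end{equation}
These two conditions involve disjoint sets of initial sites. Condition~\eqref{eq:shield} is an intersection of $|K^{+2}|$ decreasing events, each of probability at least $1/2$. By Harris' inequality~\cite{harris}, decreasing events are positively correlated under a product measure. Therefore
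\[
\Prob(E_K)\ge(x/2)^{2|K|}\,2^{-|K^{+2}|}\ge e^{-\gamma n},\qquad\gamma=C\log(1/x).
\]
There is room for $cN/n$ disjoint boxes, and each $E_K$ shares initial sites with only $O(D^3)$ others.

It remains to check condition (iii) of Lemma~\ref{lem:rare}. Put $A'=A\setminus(K\cup-K)$. On $\mathcal G$, a component of $[A']$ meeting $K^{+2}$ would lie in $K^{+(D+2)}$ and be generated there, contrary to~\eqref{eq:shield}. So $[A']$ avoids $K^{+2}$ and, by symmetry, its mirror image. The set $[A']\cup K\cup-K$ is then closed under the three-neighbor rule. Its complement is a wall containing every site adjacent to $K$, so the pattern evolves undisturbed.

Finally, $L\ge x^{-C_2}$ makes $L^{1/\gamma}$ as large as required, and Lemma~\ref{lem:rare} completes the proof.
\end{proof}

\section{Concluding Remarks}
\label{sec:remarks}

We have shown that the family of long-period attractors seen in~\cite{czs} is as large as the phase space allows on an exponential scale, in both number and period. For random initial conditions, aging needs neither noise nor tuning to a transition. On a rod it occurs at every concentration, including $x=0.26$, and the mean distance to the attractor lies between two power laws. On the cube, Theorem~\ref{th:cube} shows that the short cycles of the stable regime~\cite{zsb98} do not persist in large systems. The period becomes at least a stretched exponential while activity is still confined to clusters of extent $O(\log L)$.

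Suppression is essential for this behavior. Remove the upper threshold from~\eqref{eq:rule}, and write $B=y+y'$ with $y=\mathbf 1\{B\ge1\}$ and $y'=\mathbf 1\{B=2\}$. The rule becomes
\[
y\leftarrow\mathbf 1\{h+15y'\ge5\},\qquad y'\leftarrow\mathbf 1\{h+15y\ge20\}.
\]
This is a synchronous threshold network with symmetric weights. By the theorem of Goles and Olivos~\cite{go}, all such networks have period one or two.

Our results have definite limits. They do not describe a typical sample on the cube at $x=0.26$, nor the effect of perturbations. The machines are large and rare, so they control asymptotic bounds and do not account numerically for the times measured at $L=50$. We have not shown that the exponents $\alpha$ and $\beta$ can be taken equal. It also remains open whether the longest transient is $e^{cN}$; a reusable connection between the stacked machines would settle this.

\begin{thebibliography}{99}
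\bibitem{jerne} N. K. Jerne, Ann. Immunol. (Inst. Pasteur) \textbf{125C}, 373 (1974).
\bibitem{sw} D. Stauffer and G. Weisbuch, Physica A \textbf{180}, 42 (1992).
\bibitem{bsp} R. J. de Boer, L. A. Segel and A. S. Perelson, J. Theor. Biol. \textbf{155}, 295 (1992).
\bibitem{zsb95} R. M. Zorzenon dos Santos and A. T. Bernardes, Physica A \textbf{219}, 1 (1995).
\bibitem{zsb98} R. M. Zorzenon dos Santos and A. T. Bernardes, Phys. Rev. Lett. \textbf{81}, 3034 (1998).
\bibitem{czs} M. Copelli, R. M. Zorzenon dos Santos and D. A. Stariolo, Eur. Phys. J. B \textbf{34}, 119 (2003); arXiv:cond-mat/0305285.
\bibitem{zc} R. M. Zorzenon dos Santos and M. Copelli, \emph{Long term and short term effects of perturbations in a immune network model}, arXiv:cond-mat/0306113.
\bibitem{ssz} H. Souza-e-Silva and R. M. Zorzenon dos Santos, \emph{Is the immune network a complex network?}, arXiv:1201.6270.
\bibitem{my} I. Motoike and K. Yoshikawa, Phys. Rev. E \textbf{59}, 5354 (1999).
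\bibitem{mccoll} W. F. McColl, IEEE Trans. Comput. \textbf{C-30}, 223 (1981).
\bibitem{rt} M. R\'{\i}os-Wilson and G. Theyssier, arXiv:2105.08356 and arXiv:2209.09527.
\bibitem{bcg} E. R. Berlekamp, J. H. Conway and R. K. Guy, \emph{Winning Ways for Your Mathematical Plays}, vol.~2 (Academic Press, 1982).
\bibitem{kurka} P. K\r{u}rka, Ergodic Theory Dynam. Systems \textbf{17}, 417 (1997).
\bibitem{noest} A. J. Noest, Phys. Rev. B \textbf{38}, 2715 (1988).
\bibitem{al} M. Aizenman and J. L. Lebowitz, J. Phys. A \textbf{21}, 3801 (1988).
\bibitem{cc} R. Cerf and E. N. M. Cirillo, Ann. Probab. \textbf{27}, 1837 (1999).
\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).
\bibitem{go} E. Goles and J. Olivos, Discrete Math. \textbf{30}, 187 (1980).
\end{thebibliography}

\end{document}
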